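\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\emitem}[1]{\item{\itshape #1}\par\nopagebreak}
\newcommand{\e}{\hfill{\tiny$\blacksquare$}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\cn}{\textsc{Colouring}}
\DeclareMathOperator{\cw}{cw}
\newlist{claims}{enumerate}{1}
\setlist[claims]{label=\textbf{(\arabic*)},ref=(\arabic*),itemsep=0.6em,leftmargin=*}

\title{{\bf Colouring $(C_4,P_6)$-Free Graphs: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gaspers, Huang and Paulusma proved that \cn{} is polynomial-time solvable for $(C_4,P_6)$-free graphs, by showing that every such graph without a clique cutset has clique-width at most~18. Their proof, like that of Karthick and Maffray, rests on a long structural analysis of the class. We give a short and self-contained proof of both statements, with the same constant. It distinguishes whether the graph contains an induced $6$-cycle, a seven-vertex pyramid, or neither. In each case we partition the vertices into a few classes and take the graph apart along cuts across which adjacency depends only on the classes.
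\end{abstract}

\section{Introduction}

The \cn{} problem asks, for a graph $G$ and an integer $k$, whether the vertices of $G$ can be given at most $k$ colours so that adjacent vertices get different colours. Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger~\cite{KKTW01} determined its complexity for every class defined by one forbidden induced subgraph. For two forbidden induced subgraphs the classification is incomplete. A well-studied case is that of a cycle~$C_s$ and a path~$P_t$, on $s$ and $t$ vertices respectively. For $s\ge 5$ the problem is \NP-complete as soon as $t\ge 5$~\cite{KKTW01}. For $s=4$, Gaspers, Huang and Paulusma~\cite{GHP19} proved \NP-completeness when $t\ge 9$ and, as their main result, the following.

\begin{theorem}[\cite{GHP19}]\label{t-colouring}
There is a polynomial-time algorithm for \cn{} on $(C_4,P_6)$-free graphs.
\end{theorem}

The class contains all split graphs, so its clique-width is unbounded~\cite{MR99}. However, for \cn{} it is enough to deal with \emph{atoms}, the graphs without a clique cutset, and Theorem~\ref{t-colouring} is a consequence of the next result.

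\begin{theorem}[\cite{GHP19}]\label{t-atoms}
If $G$ is a $(C_4,P_6)$-free atom, then $G$ has clique-width at most $18$.
\end{theorem}

We know of two earlier proofs that these atoms have bounded clique-width. The proof in~\cite{GHP19} excludes four induced subgraphs in turn: an eight-vertex graph $F_1$, then $C_6$, then an eight-vertex graph $F_2$, and finally $C_5$. It uses fifteen properties of the neighbourhood of a $5$-cycle and imports structural results from~\cite{BH07,GH19,HH17}. Karthick and Maffray~\cite{KM19} obtained the bound~36 from a full structure theorem, whose basic classes are bands, belts, boilers and blow-ups of several special graphs. More recently, Ho\`ang, Javadi and Trotignon~\cite{HJT25} treated $(4P_1,C_4,P_6)$-free graphs that contain an induced~$C_6$.

\subsection*{Our Main Results}

We give a short proof of Theorem~\ref{t-atoms}, and hence of Theorem~\ref{t-colouring}. The only external result in the proof of Theorem~\ref{t-atoms} is Dirac's theorem on chordal graphs. The graphs $F_1$ and $F_2$ play no role, and no list of basic graphs is needed. For atoms without an induced $C_6$, which take up most of the proof in~\cite{GHP19}, the argument gives the bound~10.

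\subsection*{Our Methodology}

We use one device to bound clique-width: we fix a partition of the vertex set and repeatedly cut the graph so that adjacency across the cut depends only on the partition. There are three cases.

If there is an induced $C_6$, we partition the vertices by their neighbours on it. Exchanging one vertex of the cycle then settles almost all adjacencies at once. If there is no induced $C_6$ but there is a pyramid, we look at the graph from the apex of the pyramid rather than from a $5$-cycle. This is the main simplification. The non-neighbours of the apex are dominated by one clique, and the neighbours of the apex trace a laminar family on this clique, from which the structure can be read off. If there is neither, the graph consists of five cliques arranged in a ring, and we can remove its vertices one at a time.

\medskip
\noindent
{\bf Remark.} Several ingredients have earlier sources. The reduction to atoms of bounded clique-width is that of~\cite{GHP19}. Lemma~\ref{l-cuts} is the standard passage from NLC-width to clique-width~\cite{Jo98}. The laminar pairs of Lemma~\ref{l-laminar} are close to the pairs handled by divide-and-conquer in~\cite{GHP19} and to the $\mathcal C$-pairs of~\cite{KM19}. Lemma~\ref{l-dominating} and the content of claim~\ref{c6-Z} in Lemma~\ref{l-C6} are due to Brandst\"adt and Ho\`ang~\cite{BH07}; we include proofs. The sets around a $6$-cycle were studied in~\cite{GH19,HJT25}. In particular, claim~\ref{c6-F} in Lemma~\ref{l-C6}, the transitivity used in claim~\ref{c6-div}, and the idea of removing a vertex that is complete or anti-complete to every class all have counterparts in~\cite{HJT25}. Rings come from the work of Boncompagni, Penev and Vu\v{s}kovi\'c~\cite{BPV19}. Pyramids and rings are also separated in the study of graphs whose holes all have the same length~\cite{CHP21}, and attachments to a pyramid in $P_6$-free graphs are analysed, for another purpose, in~\cite{CCGMS26}.

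\section{Preliminaries}\label{s-pre}

Let $G=(V,E)$ be a finite simple graph. We write $N(x)$ for the set of neighbours of a vertex~$x$, and $N[x]=N(x)\cup\{x\}$. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$, and $G[X]$ is the subgraph induced by $X$. A \emph{component of $X$} is the vertex set of a connected component of $G[X]$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. A vertex $x$ is \emph{universal} if $N[x]=V$. A \emph{clique cutset} is a clique whose deletion increases the number of connected components. A \emph{hole} is an induced cycle of length at least~4.

In this paper a \emph{pyramid} is an induced subgraph on seven vertices $v,s_1,s_2,s_3,d_1,d_2,d_3$ whose edges are $vs_i$ and $s_id_i$ for $i=1,2,3$, together with the edges of the \emph{triangle} $d_1d_2d_3$. Its \emph{apex} is $v$.

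A \emph{$k$-expression} builds a graph, with at most $k$ labels, by four operations: creating a labelled vertex, taking a disjoint union, adding all edges between two different labels, and renaming a label. The \emph{clique-width} $\cw(G)$ is the least $k$ for which $G$ has a $k$-expression.

We cite three results. The last two serve only to deduce Theorem~\ref{t-colouring} from Theorem~\ref{t-atoms}.

\begin{theorem}[\cite{Di61}]\label{t-dirac}
A connected graph with no hole is complete or has a clique cutset.
\end{theorem}

\begin{theorem}[\cite{Ta85}]\label{t-tarjan}
Let $\mathcal G$ be a class closed under vertex deletion. A polynomial-time algorithm for \cn{} on the atoms of $\mathcal G$ yields one for all of $\mathcal G$.
\end{theorem}

\begin{theorem}[\cite{EGW01,OS06}]\label{t-cw}
For each fixed $k$, there is a polynomial-time algorithm for \cn{} on graphs of clique-width at most $k$.
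\end{theorem}

\section{The Polynomial-Time Result}\label{s-poly}

Section~\ref{s-tools} contains two lemmas on clique-width, and Section~\ref{s-hole} collects the facts we need about holes. The three cases are treated in Section~\ref{s-proof}.

\subsection{Key Tools for Clique-Width}\label{s-tools}

Suppose that $V$ is partitioned into sets, called \emph{classes}, and let $p(X)$ be the number of classes that meet a set $X\subseteq V$. A partition $(X_1,X_2)$ of $X$ into two non-empty sets is a \emph{uniform cut} of $X$ if, for all classes $P$ and $P'$ (possibly equal), $X_1\cap P$ is complete or anti-complete to $X_2\cap P'$. A set is \emph{divisible} if each of its subsets with at least two vertices has a uniform cut. Cliques are divisible, and a divisible set stays divisible when the partition is refined. Extending a term from~\cite{GHP19}, we call an expression for $G[X]$ \emph{nice} if two vertices end with the same label exactly when they are in the same class.

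\begin{lemma}\label{l-cuts}
Let $X\subseteq V$ be non-empty.
\begin{enumerate}[(i)]
\item Let $(X_1,X_2)$ be a uniform cut of $X$ with $p(X_1)+p(X_2)\le k$. If $G[X_1]$ and $G[X_2]$ have nice $k$-expressions, then so does $G[X]$.
\item If $X$ is divisible, then $G[X]$ has a nice $2p(X)$-expression.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), permute the $k$ labels in the expression for $G[X_2]$ so that its final labels differ from those of $G[X_1]$. Take the disjoint union. As the cut is uniform, the missing edges can be added by joining pairs of labels. Then merge the labels that represent the same class. Statement~(ii) follows from (i) by induction on $|X|$.
\end{proof}

Let $K$ and $Y$ be disjoint sets, and write $K(y)=N(y)\cap K$ for $y\in Y$. We call $(K,Y)$ a \emph{laminar pair} if $K$ is a clique, every vertex of $Y$ has a neighbour in $K$, and no vertex of $K$ has two non-adjacent neighbours in $Y$.

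\begin{lemma}\label{l-laminar}
Let $(K,Y)$ be a laminar pair in a $C_4$-free graph.
\begin{enumerate}[(i)]
\item For distinct $y,y'\in Y$, the sets $K(y)$ and $K(y')$ are nested if $y$ and $y'$ are adjacent, and disjoint otherwise. Hence, if $y\in Y$ has two non-adjacent neighbours $y',y''\in Y$, then $K(y)\supseteq K(y')\cup K(y'')$.
\item $K\cup Y$ is divisible with respect to the classes $K$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ and $y'$ are adjacent, then a vertex of $K(y)\setminus K(y')$ and a vertex of $K(y')\setminus K(y)$ would induce a $C_4$ with them. The rest of (i) follows from the definition.

For (ii), let $X\subseteq K\cup Y$ with $|X|\ge2$. We may assume that $X\not\subseteq K$. Choose $y\in X\cap Y$ with $K(y)$ maximal, and let $X_1=X\cap N[y]$. If $X_1=X$, then $(\{y\},X\setminus\{y\})$ is a uniform cut. Otherwise, by (i), a vertex $y'\in X\cap Y$ has $K(y')\subseteq K(y)$ if $y'\in X_1$, and $K(y')\cap K(y)=\emptyset$ if not. So the only edges between $X_1$ and $X\setminus X_1$ are those inside the clique $K$, and $(X_1,X\setminus X_1)$ is a uniform cut.
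\end{proof}

\subsection{Structure around a Hole}\label{s-hole}

A \emph{reduced atom} is a non-empty connected $(C_4,P_6)$-free atom with no universal vertex. In a reduced atom every hole has length 5 or 6, and the following hold.

\begin{enumerate}[label=\textbf{(P\arabic*)},ref=(P\arabic*),leftmargin=*]
\item\label{p-square} Two vertices that have two non-adjacent common neighbours are adjacent.
\item\label{p-atom} If a non-empty set $Y$ is disjoint from some hole, then $N(Y)$ contains two non-adjacent vertices.
\end{enumerate}

Property~\ref{p-square} restates $C_4$-freeness. For~\ref{p-atom}, if $N(Y)$ were a clique, then the hole would have a vertex outside $Y\cup N(Y)$, and $N(Y)$ would be a clique cutset.

Let $C=c_1,\ldots,c_n$ be a hole, with indices modulo $n$. The \emph{type} of a vertex $x$ on $C$ is $\tau(x)=\{i: c_i\in N[x]\}$. Thus $c_i$ has type $\{i-1,i,i+1\}$. By~\ref{p-square}, a type that contains $i-1$ and $i+1$ also contains $i$. This leaves few possibilities.

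\begin{enumerate}[label=\textbf{(P\arabic*)},ref=(P\arabic*),leftmargin=*,start=3]
\item\label{p-five} If $n=5$, then every type is empty, or an interval of at most three indices, or $\{1,\ldots,5\}$.
\item\label{p-six} If $n=6$, then every type is empty, or a pair $\{i,i+3\}$, or an interval of three or four indices, or $\{1,\ldots,6\}$.
\end{enumerate}

In~\ref{p-six} we also used that $x,c_1,\ldots,c_5$ induces a $P_6$ if $x$ has type $\{1\}$ or $\{6,1\}$.

\begin{lemma}[\cite{BH07}]\label{l-dominating}
In a reduced atom, every vertex has a neighbour on every induced $C_5$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is a component of the set of vertices of empty type on an induced $5$-cycle $C$. By~\ref{p-atom} there are non-adjacent $p,q\in N(Y)$. Let $y\in Y$ be a neighbour of $p$. If $p$ has type $\{1\}$ or $\{5,1\}$, then $y,p,c_1,c_2,c_3,c_4$ induces a $P_6$. By symmetry, both $p$ and $q$ have at least three neighbours on $C$, and by~\ref{p-square} both have exactly three. Say $\tau(p)=\{4,5,1\}$. Then $p$ is complete to $Y$, as otherwise there is an edge $yy'$ in $Y$ such that $y',y,p,c_1,c_2,c_3$ induces a $P_6$. Likewise $q$ is complete to $Y$. Now $p$ and $q$ have a common neighbour in $Y$ and one on $C$, contrary to~\ref{p-square}.
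\end{proof}

\subsection{Proof of Theorem~\ref{t-atoms}}\label{s-proof}

\begin{lemma}\label{l-C6}
If a reduced atom $G$ contains an induced $C_6$, then $\cw(G)\le18$.
\end{lemma}

\begin{proof}
Let $C=c_1,\ldots,c_6$ be a hole. Let $T_i$, $F_i$ and $O_i$ be the sets of vertices of type $\{i-1,i,i+1\}$, $\{i-1,i,i+1,i+2\}$ and $\{i,i+3\}$, respectively, and let $T$, $F$ and $O$ be their unions over all $i$. Let $H$ be the set of vertices complete to $C$, and $Z$ the set of vertices of empty type. By~\ref{p-six}, $V=T\cup F\cup O\cup H\cup Z$.

\begin{claims}
\emitem{Two vertices of $F\cup O\cup H$ are adjacent if and only if their types share two non-consecutive indices.}\label{c6-FO}
If the types share two such indices, apply~\ref{p-square}. The remaining pairs of sets are $(O_i,O_{i+1})$, $(F_i,O_i)$, $(F_i,O_{i+1})$ and $(F_i,F_{i+2})$. For each of them, $C$ has an edge with one end only in the first type and the other end only in the second. So an edge between the two sets would give an induced $C_4$. \e

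\emitem{A vertex $x$ is adjacent to $t\in T_i\setminus\{x\}$ if and only if $i\in\tau(x)$, except possibly when $x\in T_{i-2}\cup T_{i+2}$, or $x\in F$ and $i$ is an end of the interval $\tau(x)$.}\label{c6-T}
Replacing $c_i$ by $t$ gives a hole of length 6, and the types of $x$ on the two holes can differ only in the index $i$. By~\ref{p-six}, if they differ, then one is an interval of three indices and the other is an interval of four. \e

\emitem{Every $f\in F_i$ is complete to $T_{i-1}$ or to $T_{i+2}$.}\label{c6-F}
Otherwise replace $c_{i-1}$ and $c_{i+2}$ by non-neighbours of $f$ in $T_{i-1}$ and $T_{i+2}$. By~\ref{c6-T} this gives a hole of length 6. On it $f$ has type $\{i,i+1\}$, contrary to~\ref{p-six}. \e

\emitem{$Z$ is anti-complete to $T\cup F$ and complete to $O$, and $Z\cup H$ is a clique.}\label{c6-Z}
By~\ref{c6-T}, $Z$ is anti-complete to $T$. By~\ref{c6-FO} we may assume that $Z\ne\emptyset$; let $Y$ be a component of $Z$. For each $x\in F\cup O$ there are three consecutive vertices $c,c',c''$ of $C$ such that $x$ is adjacent only to $c$. Hence, if $x\in N(Y)$, then $x$ is complete to $Y$, as otherwise an edge $yy'$ of $Y$ gives the induced path $y',y,x,c,c',c''$. By~\ref{p-square}, two non-adjacent vertices of $N(Y)\setminus H$ therefore have disjoint types.

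By~\ref{p-atom} there are non-adjacent $p,q\in N(Y)$, and by~\ref{c6-FO} neither is in $H$. The type of a vertex in $F$ meets the type of every vertex in $F\cup O$. So $p$ and $q$ lie in $O$ and have different types, and a vertex of $F\cap N(Y)$ would be adjacent to both. As~\ref{c6-FO} forbids this, $Y$ is anti-complete to $F$. Let $y\in Y$ and $o\in O$. Up to symmetry, $p\in O_1$ and $o\in O_3$. Since $y,p,c_1,c_2,c_3,o$ does not induce a $P_6$, the vertices $y$ and $o$ are adjacent. This holds for every component $Y$. Finally, $Z\cup H$ is complete to $\{p,q\}$, so it is a clique. \e
\end{claims}

By~\ref{c6-FO}, \ref{c6-T} and~\ref{c6-Z}, every vertex of $H$ is universal, so $H=\emptyset$. We partition $T\cup F$ into sets $V_1,\ldots,V_6$. Put $T_i$ into $V_i$, and put $f\in F_i$ into $V_i$ if $f$ is complete to $T_{i-1}$, and into $V_{i+1}$ otherwise. By~\ref{c6-T} and~\ref{c6-F},
\begin{equation}\label{eq-V}\tag{$*$}
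V_i \text{ is complete to } T_{i-1}\cup T_{i+1} \text{ and anti-complete to } T_{i+3}.
\end{equation}
In particular, each $V_i$ is a clique by~\ref{p-square}. Let $W_1=V_1\cup V_3\cup V_5$ and $W_2=V_2\cup V_4\cup V_6$.

\begin{claims}[resume]
\emitem{$W_1$ and $W_2$ are divisible with respect to the classes $V_1,\ldots,V_6$.}\label{c6-div}
By symmetry we consider $W_1$. Call an edge a \emph{cross edge} if it joins two of $V_1,V_3,V_5$. If $xy$ and $yz$ are cross edges with $x\in V_1$, $y\in V_3$ and $z\in V_5$, then $x$ and $z$ are adjacent, since $y$ and $c_6$ are non-adjacent common neighbours by~\eqref{eq-V}. The same transitivity holds for any order of the three sets.

Let $X\subseteq W_1$ with $|X|\ge2$, and consider the graph formed on $X$ by the cross edges. If it is disconnected, then one of its components and the rest of $X$ form a uniform cut. So let it be connected. If $X$ meets only two of the three cliques, then its two parts form a laminar pair and Lemma~\ref{l-laminar} applies. Otherwise some vertex of $X$ has cross edges to both other cliques, so $X$ contains a triangle that meets all three. Let $K$ be a maximal clique of $G[X]$ containing this triangle. By transitivity, applied twice, a vertex of $X\setminus K$ with a cross edge to $K$ would be complete to $K$. Hence $X=K$, and $X$ has a uniform cut. \e
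\end{claims}

Now take as classes the sets of vertices of equal type. Each of $W_1$ and $W_2$ meets at most nine classes, namely three sets $T_i$ and six sets $F_i$. Within $W_j$, the type of a vertex determines the set $V_i$ that contains it. So by~\ref{c6-div} and Lemma~\ref{l-cuts}, each $G[W_j]$ has a nice $18$-expression. The cut $(W_1,W_2)$ is uniform by~\ref{c6-FO} and~\eqref{eq-V}, and thus $G[T\cup F]$ has a nice $18$-expression.

By~\ref{c6-FO}, \ref{c6-T} and~\ref{c6-Z}, whether a vertex of $O\cup Z$ is adjacent to another vertex depends only on their types. So $O\cup Z$ is divisible and, if it is non-empty, $(T\cup F,O\cup Z)$ is a uniform cut. Since $p(T\cup F)\le12$ and $p(O\cup Z)\le4$, Lemma~\ref{l-cuts} completes the proof.
\end{proof}

In the next two lemmas every hole has length 5. So when we exhibit an induced $P_6$, we may ignore whether its two ends are adjacent.

\begin{lemma}\label{l-pyramid}
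If a $C_6$-free reduced atom $G$ contains a pyramid, then $\cw(G)\le8$.
\end{lemma}

\begin{proof}
Let $v,s_1,s_2,s_3,d_1,d_2,d_3$ be a pyramid with apex $v$. Let $D=V\setminus N[v]$, $S=N(D)$ and $R=N[v]\setminus S$. Then $S\subseteq N(v)$, and $R$ is anti-complete to $D$. By~\ref{p-square}, \emph{no vertex of $D$ has two non-adjacent neighbours in $S$}; we use this throughout. We split the three sets as follows.
\begin{itemize}
\item $B$ is the clique of universal vertices of $G[D]$, and $L=D\setminus B$.
\item $H$ is the clique of universal vertices of $G[S]$.
\item $Q$ is the set of vertices of $R$ that are complete to $S$, and $U=R\setminus Q$.
\end{itemize}
Note that $v\in Q$, and that $Q$ is a clique by~\ref{p-square}. A \emph{triad} is a set of three pairwise non-adjacent vertices of $S$, such as $\{s_1,s_2,s_3\}$.

\begin{claims}
\emitem{The triangle of every pyramid with apex $v$ lies in $B$.}\label{py-B}
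We use the notation above for the pyramid. Let $d\in D\setminus\{d_1,d_2,d_3\}$. We may assume that $d$ is adjacent to neither $s_2$ nor $s_3$. By Lemma~\ref{l-dominating} for the hole $v,s_2,d_2,d_3,s_3$, we may assume that $d$ is adjacent to $d_2$. Then $d$ is adjacent to $d_3$, or else $d,d_2,d_3,s_3,v,s_1$ induces a $P_6$ or a $C_6$. If $d$ is not adjacent to $d_1$, then it is not adjacent to $s_1$ by~\ref{p-square}, and $d,d_2,d_1,s_1,v,s_3$ induces a $P_6$. \e

\emitem{$(B,S)$ is a laminar pair, and no vertex of a triad has a neighbour in $L$.}\label{py-laminar}
Let $\{s,s',s''\}$ be a triad in which $s'$ and $s''$ have neighbours $b',b''\in B$. For every neighbour $d\in D$ of $s$, the vertices $v,s,s',s'',d,b',b''$ form a pyramid, so $d\in B$ by~\ref{py-B}. It thus suffices to show that every $s\in S$ has a neighbour in $B$. Suppose that $s$ has none, and let $d\in L$ be a neighbour of $s$. By what we just proved, $s$ is adjacent to at least two of $s_1,s_2,s_3$. One of these two, say $s_1$, is not adjacent to $d$. Then $s,d,d_1,s_1$ induces a $C_4$. \e
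\end{claims}

From now on we write $B(s)=N(s)\cap B$ for $s\in S$, and use Lemma~\ref{l-laminar}(i) for these sets.

\begin{claims}[resume]
\emitem{Every vertex of $D$ has a neighbour in $S\setminus H$, and $H$ is complete to $D$.}\label{py-D}
Let $D'$ be the set of vertices of $D$ with a neighbour in $S\setminus H$. Let $d\in D'$, let $t\in S\setminus H$ be a neighbour of $d$, and let $s\in S\setminus H$ be a non-neighbour of $t$. Every $h\in H$ is adjacent to $s$ and $t$, so $B(h)\supseteq B(s)$. Then $t$ and any vertex of $B(s)$ are non-adjacent common neighbours of $h$ and $d$. Hence $H$ is complete to $D'$.

Suppose that $D\setminus D'$ has a component $Y$. Then $N(Y)\subseteq H\cup D'$, so by~\ref{p-atom} there are non-adjacent $d,d'\in N(Y)\cap D'$. Choose $t$ and $s$ for $d$ as before. Let $d,y,y'$ be the first three vertices of a shortest path from $d$ to $d'$ with interior in $Y$. The vertex $t$ is anti-complete to $Y$, and if $y'=d'$, then $t$ is not adjacent to $y'$ by~\ref{p-square}. So $s,v,t,d,y,y'$ induces a $P_6$ or a $C_6$. \e

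\emitem{No vertex of $U$ has two neighbours in a triad, but every component of $U$ contains a vertex with two non-adjacent neighbours in $S$.}\label{py-U}
Let $u\in R$ have non-adjacent neighbours $s,t\in S$, and take $b\in B(s)$ and $b'\in B(t)$. By Lemma~\ref{l-dominating} for the hole $u,s,b,b',t$, every vertex of $S$ that is adjacent to neither $s$ nor $t$ is adjacent to $u$. So if $u$ has two neighbours in a triad, then it has three. Any other vertex of $S$ has two non-neighbours or two neighbours in the triad, and is adjacent to $u$ by the same argument or by~\ref{p-square}. Thus $u\in Q$.

Let $Y$ be a component of $U$. Then $N(Y)\subseteq Q\cup S$, so by~\ref{p-atom} there are non-adjacent $s,t\in N(Y)\cap S$. A shortest path from $s$ to $t$ with interior in $Y$ forms a hole with a vertex of $B(s)$ and a vertex of $B(t)$. The hole has length 5, so the path has just one interior vertex. \e
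\end{claims}

The maximal sets among the sets $B(s)$ with $s\in S\setminus H$ are pairwise disjoint, and they cover $B$ by~\ref{py-D}. They correspond to the components of $S\setminus H$. There are at least two of them, since a vertex giving the only maximal set would belong to $H$.

\medskip
\noindent{\bf Case 1.} $S\setminus H$ has at least three components.

Every vertex of $S\setminus H$ lies in a triad, so $L=\emptyset$ by~\ref{py-laminar} and~\ref{py-D}. Every two non-adjacent vertices of $S$ lie in a triad, so $U=\emptyset$ by~\ref{py-U}. Hence $G$ consists of the laminar pair $(B,S)$ and the clique $Q$, which is complete to $S$ and anti-complete to $B$. Lemmas~\ref{l-cuts} and~\ref{l-laminar}, with classes $Q$, $S$ and $B$, give $\cw(G)\le4$.

\medskip
\noindent{\bf Case 2.} $S\setminus H$ has exactly two components.

As $S\setminus H$ contains a triad, one component $M$ contains non-adjacent vertices $m$ and $m'$. Let $A$ be the other component, and let $B_M$ and $B_A$ be the corresponding maximal sets, which partition $B$. Let $M_1=\{s\in M: B(s)=B_M\}$ and $M_2=M\setminus M_1$. Then $M_1$ is a non-empty clique that is complete to $M_2$, and $m,m'\in M_2$. Fix $t\in M_1$ and $b\in B(m)$. Note that $\{a,m,m'\}$ is a triad for every $a\in A$.

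\begin{claims}[resume]
\emitem{$A$ is complete to $B_A$, and so $A$ is a clique.}\label{py-A}
Take $a\in A$ with $B(a)=B_A$. If $a'\in A$ is not adjacent to $z\in B_A$, then $m',t,b,z,a,a'$ induces a $P_6$. \e
\end{claims}

Fix $z\in B_A$.

\begin{claims}[resume]
\emitem{$L$ is anti-complete to $A\cup M_2$, and $(M_1,L)$ is a laminar pair.}\label{py-L}
By~\ref{py-laminar}, $L$ is anti-complete to $A$. Suppose that $s\in M_2$ is adjacent to $\ell\in L$. Take $a\in A$, $b'\in B_M\setminus B(s)$ and a vertex $\ell'\in L$ not adjacent to $\ell$. By~\ref{p-square}, $s$ is not adjacent to $\ell'$, so $a,v,s,\ell,b',\ell'$ induces a $P_6$. Hence $L$ is anti-complete to $M_2$, and by~\ref{py-D} every vertex of $L$ has a neighbour in $M_1$. As $z$ is complete to $L$ and anti-complete to $M_1$, the pair is laminar by~\ref{p-square}. \e

\emitem{$U$ is complete to $M_1$ and anti-complete to $M_2$, and $(A,U)$ is a laminar pair.}\label{py-AU}
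Let $u\in U$ have a neighbour $a\in A$. By~\ref{py-U}, $u$ is adjacent to neither $m$ nor $m'$. If $u$ is not adjacent to some $s\in M_1$, then $u,a,z,b,s,m'$ induces a $P_6$. If $u$ is adjacent to some $s\in M_2$, then $s$ is adjacent to $m$ and $m'$ by~\ref{py-U}, so $B(s)\supseteq B(m)$. Then $m,s,u,a,z,b'$ induces a $P_6$ for $b'\in B_M\setminus B(s)$. Thus $N(u)\cap M=M_1$. Moreover, every neighbour $u'\in U$ of $u$ has a neighbour in $A$, or else $u',u,a,z,b,m$ induces a $P_6$ or a $C_6$.

By~\ref{py-U}, each component of $U$ has a vertex with two non-adjacent neighbours in $S$. They do not lie in a triad, so one of them is in $A$. Hence the previous paragraph applies to every $u\in U$. As $t$ is complete to $U$ and anti-complete to $A$, the pair is laminar by~\ref{p-square}. \e
\end{claims}

Every vertex of $U$ is adjacent to $t$ and to a vertex of $A$, so $U$ is complete to $Q\cup H$ by~\ref{p-square}. With~\ref{py-D}, this makes every vertex of $H$ universal, so $H=\emptyset$. Therefore $V$ is the union of eight classes, which we group into five parts:
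\[
Q,\qquad B_A,\qquad A\cup U,\qquad M_1\cup L,\qquad B_M\cup M_2 .
\]
The first two parts are cliques and the other three are laminar pairs, so each non-empty part has a nice $4$-expression. We have shown that any two classes in different parts are complete or anti-complete to each other. Adding the parts one at a time by Lemma~\ref{l-cuts}(i) gives $\cw(G)\le8$.
\end{proof}

\begin{lemma}\label{l-ring}
If a $C_6$-free reduced atom $G$ contains no pyramid, then $\cw(G)\le10$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t-dirac}, $G$ has a hole $C=c_1,\ldots,c_5$. Let $T_i$ be the set of vertices of type $\{i-1,i,i+1\}$, and let $T=T_1\cup\cdots\cup T_5$. We choose $C$ so that $|T|$ is maximum. Let $H$ be the set of vertices complete to $C$, and let $Z=V\setminus(T\cup H)$. By~\ref{p-five} and Lemma~\ref{l-dominating}, every vertex of $Z$ has one neighbour or two consecutive neighbours on $C$. Since $G$ is $C_4$-free, $T_i\cup H$ is a clique and $T_i$ is anti-complete to $T_{i+2}$.

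\begin{claims}
\emitem{If $x,y\in T_i$ and some $q\in T$ lies in $N[y]\setminus N[x]$, then $N[x]\subseteq N[y]$.}\label{r-nested}
We may assume that $i=1$ and $q\in T_2$. Suppose that $p\in N[x]\setminus N[y]$. By~\ref{p-square}, $p$ is not adjacent to $q$. Then $p$ is adjacent to $c_3$, or else $p,x,y,q,c_3,c_4$ induces a $P_6$ or a $C_6$. By~\ref{p-square}, $p$ is adjacent to $c_2$, hence not to $c_5$ (as $p\notin N[y]$), and hence not to $c_4$. Now $c_3,p,q,c_4,x,y,c_5$ is a pyramid with apex $c_3$. \e
\end{claims}

Call $x\in T_i$ \emph{full} if it is complete to $T_{i-1}\cup T_{i+1}$. The vertex $c_i$ is full, and by~\ref{r-nested} every $x\in T_i$ that is not full satisfies $N[x]\subseteq N[c_i]$. Choosing one full vertex in each $T_i$ gives a hole, which we call a \emph{full hole}. The vertices of $T$ have the same types on a full hole as on $C$. A vertex of $Z$ cannot have three neighbours on a full hole, by the choice of $C$. It cannot have five, since~\ref{p-square} would then make it complete to $T$, and so to $C$. So it has one neighbour or two consecutive neighbours on every full hole.

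\begin{claims}[resume]
\emitem{Adjacent vertices $x,y\in Z$ have the same neighbours on every full hole.}\label{r-same}
To ease notation, let the hole be $C$. Suppose that $c_1$ is adjacent to $x$ but not to $y$. By symmetry, $\tau(x)\subseteq\{5,1\}$. By~\ref{p-square}, $y$ is not adjacent to $c_2$. Then $y$ is adjacent to $c_3$, or else $y,x,c_1,c_2,c_3,c_4$ induces a $P_6$ or a $C_6$. So $\tau(y)\subseteq\{3,4\}$. If neither $xc_5$ nor $yc_4$ is an edge, then $x,y,c_3,c_4,c_5,c_1$ induces a $C_6$. If both are edges, then $x,y,c_4,c_5$ induces a $C_4$. If exactly one is, then $C\cup\{x,y\}$ is a pyramid, with apex $c_3$ or $c_1$. \e

\emitem{$V=T$.}\label{r-all}
Suppose that $Z$ has a component $Y$. If $Y$ has a neighbour in $T_i$, then it has a full one, and by~\ref{r-same} this full neighbour is complete to $Y$. So $Y$ does not have neighbours in both $T_i$ and $T_{i+2}$, and we may assume that $N(Y)\subseteq H\cup T_1\cup T_2$. By~\ref{p-atom}, $Y$ has non-adjacent neighbours $p\in T_1$ and $q\in T_2$. A shortest path from $p$ to $q$ with interior in $Y$ forms, with $c_3,c_4,c_5$, a hole of length at least 6. Hence $Z=\emptyset$. Every vertex of $H$ is then universal, so $H=\emptyset$. \e
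\end{claims}

By~\ref{r-nested} and~\ref{r-all}, the sets $N[x]$ with $x\in T_i$ form a chain under inclusion.

\begin{claims}[resume]
\emitem{If $x\in T_i$ has a neighbour in one of $T_{i-1}$, $T_{i+1}$ that is not complete to $T_i$, then $x$ is complete to the other one.}\label{r-side}
Say $i=3$, and $a\in T_2$ is adjacent to $x$ but not to $x'\in T_3$. Then $N[x']\subseteq N[x]$. If $b\in T_4$ is not adjacent to $x$, then $x',x,a,c_1,c_5,b$ induces a $P_6$. \e
\end{claims}

We show that $V$ is divisible with respect to the classes $T_1,\ldots,T_5$; the lemma then follows from Lemma~\ref{l-cuts}. Let $X\subseteq V$ with $|X|\ge2$. It suffices to find a vertex $x\in X\cap T_j$, for some $j$, that is complete or anti-complete to each of $X\cap T_{j-1}$ and $X\cap T_{j+1}$, since then $(\{x\},X\setminus\{x\})$ is a uniform cut.

Take $i$ with $X\cap T_i\ne\emptyset$, and choose $w\in X\cap T_i$ with $N[w]$ maximal. If $w$ is not as required, then by symmetry it has a neighbour $a$ and a non-neighbour $a'$ in $X\cap T_{i-1}$. By~\ref{r-side}, $a$ is complete to $T_{i-2}$, and by the choice of $w$, $a'$ is anti-complete to $X\cap T_i$. If $a'$ is complete to $T_{i-2}$, then $a'$ is as required. Otherwise $a$ has a neighbour in $T_{i-2}$ that is not complete to $T_{i-1}$. Then $a$ is complete to $T_i$ by~\ref{r-side}, and $a$ is as required.
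\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-atoms}]
We use induction on $|V|$, the case $|V|=1$ being trivial. If $G$ is disconnected, then its components are atoms, and we take the disjoint union of their expressions. Suppose that $G$ has a universal vertex $u$. Then $G-u$ is an atom, because adding $u$ to a clique cutset of $G-u$ gives one of $G$, and $\cw(G)\le\max\{2,\cw(G-u)\}$. In the remaining case $G$ is a reduced atom, and one of Lemmas~\ref{l-C6}, \ref{l-pyramid} and~\ref{l-ring} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-colouring}]
By Theorems~\ref{t-atoms} and~\ref{t-cw}, \cn{} is polynomial-time solvable for $(C_4,P_6)$-free atoms. Now apply Theorem~\ref{t-tarjan}.
\end{proof}

\section{Conclusions}

We gave a direct proof that $(C_4,P_6)$-free atoms have clique-width at most~18, and thus that \cn{} is polynomial-time solvable for $(C_4,P_6)$-free graphs. The same induction, using only Lemmas~\ref{l-pyramid} and~\ref{l-ring}, shows that $(C_4,C_6,P_6)$-free atoms have clique-width at most~10. We did not try to optimise the constants. The value 18 comes from the crude count at the end of Lemma~\ref{l-C6}, and in~\cite{GHP19} the atoms with an induced $C_6$ are shown to have clique-width at most~13. It would be interesting to know the exact maximum.

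The next case, raised in~\cite{GHP19}, is that of $(C_4,P_7)$-free graphs. The division into long holes, pyramids and rings makes sense there too. However, rings in general have unbounded clique-width~\cite{HT24}, and claim~\ref{r-side} in Lemma~\ref{l-ring}, which avoids this obstacle, depends on forbidding~$P_6$.

\begin{thebibliography}{99}

\bibitem{BPV19}
V.~Boncompagni, I.~Penev and K.~Vu\v{s}kovi\'c, Clique-cutsets beyond chordal graphs, \emph{J. Graph Theory} 91 (2019), 192--246.

\bibitem{BH07}
A.~Brandst\"adt and C.~T. Ho\`ang, On clique separators, nearly chordal graphs, and the Maximum Weight Stable Set problem, \emph{Theoret. Comput. Sci.} 389 (2007), 295--306.

\bibitem{CCGMS26}
M.~Chudnovsky, J.~Codsi, J.~P. Gollin, M.~Milani\v{c} and V.~Sivashankar, Tree-independence number and forbidden induced subgraphs: excluding a $6$-vertex path and a $(2,t)$-biclique, arXiv:2604.01999, 2026.

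\bibitem{CHP21}
L.~Cook, J.~Horsfield, M.~Preissmann, C.~Robin, P.~Seymour, N.~L.~D. Sintiari, N.~Trotignon and K.~Vu\v{s}kovi\'c, Graphs with all holes the same length, arXiv:2110.09970, 2021.

\bibitem{Di61}
G.~A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem{EGW01}
W.~Espelage, F.~Gurski and E.~Wanke, How to solve NP-hard graph problems on clique-width bounded graphs in polynomial time, \emph{Proc. WG 2001}, LNCS 2204, 117--128.

\bibitem{GH19}
S.~Gaspers and S.~Huang, Linearly $\chi$-bounding $(P_6,C_4)$-free graphs, \emph{J. Graph Theory} 92 (2019), 322--342.

\bibitem{GHP19}
S.~Gaspers, S.~Huang and D.~Paulusma, Colouring square-free graphs without long induced paths, \emph{J. Comput. System Sci.} 106 (2019), 60--79; arXiv:1805.08270.

\bibitem{HH17}
P.~Hell and S.~Huang, Complexity of coloring graphs without paths and cycles, \emph{Discrete Appl. Math.} 216 (2017), 211--232.

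\bibitem{HJT25}
C.~T. Ho\`ang, R.~Javadi and N.~Trotignon, On the structure of $(4K_1,C_4,P_6)$-free graphs, arXiv:2511.23195, 2025.

\bibitem{HT24}
C.~T. Ho\`ang and N.~Trotignon, A class of graphs with large rankwidth, \emph{Discrete Math.} 347 (2024).

\bibitem{Jo98}
\"O.~Johansson, Clique-decomposition, NLC-decomposition, and modular decomposition: relationships and results for random graphs, \emph{Congr. Numer.} 132 (1998), 39--60.

\bibitem{KM19}
T.~Karthick and F.~Maffray, Square-free graphs with no six-vertex induced path, \emph{SIAM J. Discrete Math.} 33 (2019), 874--909; arXiv:1805.05007.

\bibitem{KKTW01}
D.~Kr\'al', J.~Kratochv\'{\i}l, Zs.~Tuza and G.~J. Woeginger, Complexity of coloring graphs without forbidden induced subgraphs, \emph{Proc. WG 2001}, LNCS 2204, 254--262.

\bibitem{MR99}
J.~A. Makowsky and U.~Rotics, On the clique-width of graphs with few $P_4$'s, \emph{Internat. J. Found. Comput. Sci.} 10 (1999), 329--348.

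\bibitem{OS06}
S.~Oum and P.~Seymour, Approximating clique-width and branch-width, \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

\bibitem{Ta85}
R.~E. Tarjan, Decomposition by clique separators, \emph{Discrete Math.} 55 (1985), 221--232.

\end{thebibliography}

\end{document}
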